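\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\bn{\bigskip\noindent}
\def\R{{\mathbb R}}

\title{The closed polyhedra with congruent regular faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giving up convexity, symmetry and any bound on the genus, we ask for which
$n$ a closed surface in 3-space can be built from regular $n$-gons. We show
that without self-intersections this is possible only for $n=3,4,5$. More
generally, we determine the regular polytopes of any dimension from which a
closed immersed hypersurface can be built: they are the facets of the convex
regular polytopes. With self-intersections the answer is the opposite one.
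Every convex polygon, in particular every regular $n$-gon, is the face of a
closed orientable surface without coplanar neighbouring faces, and this
surface can be chosen flexible.
\end{abstract}

\section{Introduction}
The {\em Elements} close with the observation that only triangles, squares
and pentagons can be the faces of a regular solid, because the angles at a
convex corner add up to less than $360^\circ$. In this paper we ask what
remains of this conclusion when the faces are still congruent regular
polygons, joined edge to edge, but nothing else is required of the closed
surface. It need not be convex, it may have any genus, and its vertices may
have any degrees. {\sc Euclid}'s argument is then no longer available. Even
at an extreme point of the convex hull the surface can be pleated, so that
the angle sum is as large as one likes.

\bn More precisely, a closed polyhedron in $\R^d$ consists of finitely many
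convex $(d-1)$-polytopes, its facets, glued in pairs along their
$(d-2)$-faces. It is called embedded if it has no self-intersections, and
immersed if it has none locally, cf.\ Definition~\ref{defpoly}. Regular
polytopes are always convex. Our main result reads as follows.

\begin{theorem}\label{main}
Let $d\geq 3$ and let $P$ be a regular $(d-1)$-polytope. There is an immersed
closed polyhedron in $\R^d$ with all facets congruent to $P$ if and only if
$P$ is the facet of a regular $d$-polytope. The cases are listed below.
\[
\begin{array}{|c|l|c|l|}
\hline
d & \mbox{Facet } P & \mbox{Dihedral angle of } P & \mbox{Immersed example}\\
\hline
\geq 3 & \mbox{simplex} & <90^\circ & \mbox{simplex}\\
\geq 3 & \mbox{cube} & 90^\circ & \mbox{cube}\\
3 & \mbox{pentagon} & 108^\circ & \mbox{dodecahedron}\\
4 & \mbox{octahedron} & \approx 109.5^\circ & \mbox{24-cell}\\
4 & \mbox{dodecahedron} & \approx 116.6^\circ & \mbox{120-cell}\\
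\hline
3 & n\mbox{-gon},\ n\geq 6 & \geq 120^\circ & \mbox{none}\\
4 & \mbox{icosahedron} & \approx 138.2^\circ & \mbox{none}\\
5 & \mbox{24-cell} & 120^\circ & \mbox{none}\\
5 & \mbox{120-cell} & 144^\circ & \mbox{none}\\
5 & \mbox{600-cell} & \approx 164.5^\circ & \mbox{none}\\
\geq 5 & \mbox{cross-polytope} & \geq 120^\circ & \mbox{none}\\
\hline
\end{array}
\]
In particular, for $n\geq 6$ no closed surface without self-intersections in
$\R^3$, of any genus, has only regular $n$-gons as faces.
\end{theorem}

\bn Section~\ref{Links} reduces this to a question on equilateral spherical
polygons with arbitrarily many sides. That question is answered in
Section~\ref{Hemi}, and the proof is completed in Section~\ref{Classify}.

\bn One might suspect that large regular polygons are simply too rigid to
close up. Indeed, for a surface with $f$ faces the naive count of dihedral
angles against closing conditions leaves an excess of $(n-3)f+6$ equations.
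The suspicion is wrong. In Section~\ref{Curve} we prove that only the
self-intersections are in the way.

\begin{theorem}\label{flex}
For every convex polygon $P$ there are a closed connected orientable surface
$\Sigma$, subdivided into polygons, and maps $\psi_t:\Sigma\to\R^3$,
depending real analytically on $t\in(0,\varepsilon)$, with the following
properties.\\
1.) Two faces of $\Sigma$ intersect in an edge, in a vertex, or not at all.\\
2.) $\psi_t$ maps the faces of $\Sigma$ onto pairwise different polygons
congruent to $P$.\\
3.) Faces with a common edge are never coplanar, and every dihedral angle is
a strictly monotone function of $t$.
\end{theorem}

\bn The earlier results known to us concern small genus, or else infinite or
degenerate surfaces. For $n\geq 6$ the {\sc Gauss}--{\sc Bonnet} formula
excludes spheres and tori, but says nothing beyond. No intrinsic argument can
go further, since by {\sc Burago} and {\sc Zalgaller} \cite{BZ} every closed
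orientable polyhedral metric embeds isometrically once the faces may be
creased. {\sc Alevy} \cite{Alevy} studies surfaces made of regular polygons,
with self-intersections allowed. He shows that those made of pentagons in
genus 0 or 1, and those made of $5$-, $7$-, $8$-, $9$- and $10$-gons in genus
0, are glued from dodecahedra. For regular $P$ the surfaces of
Theorem~\ref{flex} are regular polygon surfaces in his sense. Polyhedra with
rectangular faces have been treated up to genus 2 in \cite{DO,Biedl}.
{\sc Glazyrin} and {\sc Pak} \cite{GP} construct closed surfaces from one
regular $n$-gon and many equilateral triangles. Infinite embedded surfaces of
regular hexagons go back to {\sc Petrie} and {\sc Coxeter} \cite{Skew}. For
polyhedra whose faces have many sides but need not be regular see
{\sc Gr\"unbaum}'s survey \cite{Gruenbaum}.

A surface is of type $\{n,q\}$ if $q$ regular $n$-gons meet at each vertex.
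{\sc Gott} \cite{Gott} tabulates the known types with congruent vertices. His
table contains closed surfaces of the types $\{4,4\}$, $\{4,6\}$, $\{6,4\}$,
$\{8,4\}$ and $\{10,4\}$, all with faces lying back to back. None of these
types can be immersed. For the last three this is Theorem~\ref{main}, and for
the first two it follows from a by-product of the proof:

\begin{proposition}\label{odd}
Suppose that the faces of an immersed closed polyhedron in $\R^3$ are all
rectangles or all regular pentagons. Then every vertex lying at an extreme
point of the convex hull has odd degree.
\end{proposition}

\section{Closed polyhedra and their links}\label{Links}
Throughout, $d\geq 3$. The $(d-2)$-faces of a $(d-1)$-polytope are called its
ridges. Its dihedral angles are the interior angles at its $(d-3)$-faces. For
a polygon these are the usual angles.

\begin{definition}\label{defpoly}
1.) A \underline{closed polyhedron} in $\R^d$ is a finite non-empty family of
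convex $(d-1)$-polytopes in $\R^d$, called facets, together with a partition
of their ridges into pairs. Paired ridges must belong to different members of
the family and coincide as subsets of $\R^d$.\\
2.) Gluing disjoint copies of the facets along the paired ridges gives a
compact space $\Sigma$ with a natural map $\psi:\Sigma\to\R^d$. The
polyhedron is \underline{embedded} if $\psi$ is injective, and
\underline{immersed} if $\psi$ is locally injective.\\
3.) A face $G$ of $\Sigma$ is \underline{exposed} if there is an affine
function on $\R^d$ which vanishes on $G$ and is positive on $F\setminus G$
for every facet $F$ of $\Sigma$ containing $G$.
\end{definition}

\bn Faces and incidences are always those of $\Sigma$. Orientability is not
assumed. For $d=3$ the facets are called faces as usual, and $\Sigma$ is a
closed surface.

Let $G$ be a $(d-3)$-face. In each facet containing $G$ there are exactly two
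ridges containing $G$. Hence these facets form a cycle $F_1,\ldots,F_k$, and
$k$ is called the degree of $G$. Fix a point $p$ in the relative interior of
$G$. The unit vectors at $p$ which are orthogonal to $G$ form a 2-sphere.
Those pointing into $F_j$ form a great circle arc, whose length is the
dihedral angle of $F_j$ at $G$. These $k$ arcs make up a closed spherical
polygon, the link of $G$.

\begin{lemma}\label{link}
1.) Every closed polyhedron has an exposed $(d-3)$-face.\\
2.) The link of an exposed $(d-3)$-face lies in an open hemisphere.\\
3.) In an immersed closed polyhedron every link is a simple closed polygon.
\end{lemma}

\begin{proof}
1.) A vertex lying at an extreme point of the convex hull of $\psi(\Sigma)$
is exposed. Suppose that $G$ is exposed by the function $h$, and that
$j:=\dim G\leq d-4$. We find an exposed face of dimension $j+1$. Choose the
origin in $G$ and factor out the linear span of $G$. The image of a facet
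$F\supset G$ generates a pointed cone, whose extreme rays correspond to the
$(j+1)$-faces of $F$ containing $G$. Letting $F$ vary we get finitely many
rays, and $h$ is positive on all of them. Choose a linear function $g$ on the
quotient such that $g/h$ takes different values on different rays. Let $c$ be
the least value, and $G'\supset G$ a $(j+1)$-face on whose ray it is
attained. Then $g-ch$ vanishes on this ray and is positive on the others. On
a facet containing $G'$ it is therefore non-negative and vanishes exactly on
$G'$.\\
2.) The linear part of the exposing function is positive on the link.\\
3.) Suppose that two of the arcs share a point $u$, other than an end point
coming from a ridge along which the two facets are glued. For small $s>0$ the
point $p+su$ then lies in both facets, and its two copies are not identified
in $\Sigma$. So $\psi$ is not injective near $p$.
\end{proof}

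\section{Equilateral polygons in a hemisphere}\label{Hemi}
The aim of this section is the following result. Note that the number of
sides is arbitrary.

\begin{theorem}\label{sphere}
Let $Q$ be a simple closed polygon in an open hemisphere of the unit
2-sphere, with $k$ sides of the same length $\ell$, where
$\pi/2\leq\ell<\pi$. Then $\ell<2\pi/3$, and $k$ is odd.
\end{theorem}

\bn We first choose the centre of the hemisphere. The convex hull in $\R^3$
of the vertices of $Q$ does not contain $0$. Its point $N_0$ nearest to $0$
satisfies $N_0\cdot V\geq |N_0|^2>0$ for every vertex $V$. The cone spanned
by the vertices contains $N_0$, and it is 3-dimensional, because a simple
closed curve does not fit into a semicircle. Hence a small perturbation of
$N_0/|N_0|$ gives a unit vector $N$ which has positive scalar product with
all vertices, lies in the interior of this cone, and lies on no plane spanned
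by two vertices.

Project the open hemisphere with centre $N$ centrally onto its tangent plane
at $N$, and write $o$ for the image of $N$. Then $Q$ becomes a simple plane
polygon, again denoted by $Q$. The point $o$ lies in the interior of its
convex hull, and on no line through two vertices. In particular $o\notin Q$.
By a ray we mean a ray starting at $o$. A ray meets each side in at most one
point. Angles are measured in the plane, but distances on the sphere.

\bn The lengths of the sides enter only through the next lemma.

\begin{lemma}\label{triangle}
Let $xy$ be a side of $Q$.\\
1.) The angle which $xy$ subtends at $o$ is greater than $\ell$.\\
2.) Any two points of the closed triangle $oxy$, other than the pair
$\{x,y\}$, have distance less than $\ell$.
\end{lemma}

\begin{proof}
Put $\gamma:=\cos\ell$, so that $-1<\gamma\leq 0$.\\
1.) In coordinates with origin $o$, the point $x$ corresponds to the
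direction $(x,1)\in\R^3$. Hence
\[
x\cdot y=-1+\gamma\sqrt{1+|x|^2}\sqrt{1+|y|^2}<\gamma\,|x|\,|y| .
\]
2.) Let $X,Y$ be the unit vectors belonging to $x,y$. Write
$N=\alpha X+\beta Y+Z$ with $Z$ orthogonal to $X$ and $Y$. Then
\[
\alpha=\frac{N\cdot X-\gamma\,N\cdot Y}{1-\gamma^2}>0,\qquad
\beta=\frac{N\cdot Y-\gamma\,N\cdot X}{1-\gamma^2}>0 .
\]
A point of the triangle corresponds to a unit vector $U$ which is a
non-negative combination of $X,Y,N$. So $U=U_0+cZ$, where $c\geq 0$ and $U_0$
is a non-negative combination of $X,Y$ with $0<|U_0|\leq 1$. Moreover $U_0$
is a multiple of $X$ only for $U=X$, and a multiple of $Y$ only for $U=Y$.
Take two such vectors with $\{U,U'\}\neq\{X,Y\}$. Then the angle between
$U_0$ and $U_0'$ is less than $\ell$, and
\[
U\cdot U'\geq U_0\cdot U_0'>\gamma\,|U_0|\,|U_0'|\geq\gamma . \qedhere
\]
\end{proof}

\bn We now compare what can be seen of $Q$ from $o$ with what can be seen from
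infinity.

\begin{definition}
1.) A vertex $v$ of $Q$ is \underline{visible} if the segment $ov$ meets $Q$
only in $v$. Otherwise it is \underline{hidden}.\\
2.) Moving from a hidden vertex $v$ towards $o$, one first meets $Q$ in the
relative interior of a side. This side is denoted by $f(v)$.\\
3.) A side is \underline{outer} if no ray through a relative interior point
of it meets $Q$ beyond this point.
\end{definition}

\begin{lemma}\label{count}
1.) The map $v\mapsto f(v)$ takes the hidden vertices onto the sides which
are not outer.\\
2.) There are at least three visible vertices.\\
3.) The number of outer sides is less than $2\pi/\ell$.
\end{lemma}

\begin{proof}
1.) Clearly $f(v)$ is not outer. Conversely, let $f$ be a side which is not
of the form $f(v)$. For $p$ in the relative interior of $f$, let $q(p)$ be
the first point of $Q$ beyond $p$ on the ray through $p$, if there is one. By
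assumption $q(p)$ is never a vertex.

Suppose that $q(p)$ lies on the side $e$. The segment from $p$ to $q(p)$ has
positive distance from all sides other than $e$ and $f$, and it meets these
two transversally at relative interior points. So $q(p')\in e$ for all $p'$
near $p$. Similarly, if $q(p)$ does not exist, then neither does $q(p')$ for
$p'$ near $p$. The relative interior of $f$ is thus partitioned into open
sets. As it is connected, either $f$ is outer, or there is a single side
$e=xy$ different from $f$ which contains all the points $q(p)$. In the second
case $f$ lies in the triangle $oxy$. Since the end points of $f$ have
distance $\ell$, this contradicts Lemma~\ref{triangle}.\\
2.) Otherwise there is an open half-plane, bounded by a line through $o$,
which contains no visible vertex. On a ray in this half-plane the first point
of $Q$, if any, is not a vertex. The connectedness argument of 1.) shows that
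either none of these rays meets $Q$, or all of them meet one and the same
side. The first is impossible because $o$ is interior to the convex hull of
$Q$. The second is impossible because a side subtends an angle less than
$\pi$.\\
3.) No ray meets the relative interiors of two outer sides. By
Lemma~\ref{triangle} each of these sides subtends an angle greater than
$\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
1.) (The length) The polygon has as many vertices as sides. By the first part
of Lemma~\ref{count} there are at least as many hidden vertices as sides
which are not outer. Passing to the complements and using the other two parts
we obtain
\[
3\leq\#\{\mbox{visible vertices}\}\leq\#\{\mbox{outer sides}\}
<\frac{2\pi}{\ell}\leq 4 .
\]
Hence $\ell<2\pi/3$. Moreover both numbers equal 3, so that $v\mapsto f(v)$
is a bijection from the hidden vertices to the sides which are not outer.

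\smallskip\noindent
2.) (The parity) Orient $Q$ so that its interior is on the left. Call a side
positive if $o$ lies to the left of its line, and negative otherwise. Let
$k_+$ and $k_-$ be the numbers of these sides. Put $w:=1$ if $o$ is inside
$Q$, and $w:=0$ otherwise. Call a vertex $v$ covered if the points of the
segment $ov$ close to $v$ are inside $Q$. We count the covered vertices in
two ways. Let $c$ be their number.

Each of the three visible vertices is covered if and only if $w=1$. A hidden
vertex $v$ is covered if and only if the points just beyond $f(v)$ are inside
$Q$, that is, if and only if $f(v)$ is negative. A negative side is never
outer, because the interior of $Q$ is bounded. So the bijection gives
\begin{equation}\label{first}
c=k_-+3w .
\end{equation}

For a side $e$ running from $x$ to $y$, let $a_e\in(0,2\pi)$ be the
counterclockwise angle at $x$ from $y-x$ to $o-x$. Let $b_e\in(0,2\pi)$ be
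the counterclockwise angle at $y$ from $o-y$ to $x-y$. Let
$\varphi_e\in(-\pi,\pi)$ be the signed angle at $o$ from $x$ to $y$. The
angle sum in the triangle $oxy$ shows that $a_e+b_e$ equals $\pi-\varphi_e$
for positive $e$, and $3\pi-\varphi_e$ for negative $e$. Since
$\sum_e\varphi_e=2\pi w$, we get
\[
\sum_e(a_e+b_e)=k\pi+2\pi k_--2\pi w .
\]
On the other hand, let $e$ end and $e'$ begin at the vertex $v$. Then
$a_{e'}+b_e$ is the interior angle of $Q$ at $v$ if $v$ is covered, and
exceeds it by $2\pi$ otherwise. The same sum is therefore equal to
$(k-2)\pi+2\pi(k-c)$, and we find
\begin{equation}\label{second}
c=k_+-1+w .
\end{equation}
From (\ref{first}) and (\ref{second}) we get $k_+-k_-=1+2w$. Hence
$k=k_++k_-$ is odd.
\end{proof}

\section{Classifying the regular facets}\label{Classify}
The two preceding sections combine to a statement in which the facets need be
neither regular nor congruent.

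\begin{theorem}\label{angles}
Suppose that all dihedral angles of all facets of an immersed closed
polyhedron in $\R^d$ are equal to $\ell$. Then $\ell<2\pi/3$. If
$\ell\geq\pi/2$, then every exposed $(d-3)$-face has odd degree.
\end{theorem}

\begin{proof}
We may assume $\ell\geq\pi/2$. By Lemma~\ref{link} exposed $(d-3)$-faces
exist, and the link of each of them is a simple closed polygon in an open
hemisphere. All its sides have length $\ell<\pi$, so that
Theorem~\ref{sphere} applies.
\end{proof}

\bn Proposition~\ref{odd} is the case $d=3$ with $\ell=\pi/2$ or
$\ell=3\pi/5$.

\begin{proof}[Proof of Theorem~\ref{main}]
By {\sc Schl\"afli}'s classification, cf.\ \cite[Table I]{Coxeter}, the table
in the theorem contains all regular polytopes of dimension at least 2. In its
upper half, the boundary of the regular $d$-polytope named in the last column
is an embedded example. In its lower half, the dihedral angles are
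$\pi-2\pi/n$ for the $n$-gon, $\arccos(-\sqrt5/3)$ for the icosahedron,
$2\pi/3$ for the 24-cell, $4\pi/5$ for the 120-cell,
$\arccos(-(1+3\sqrt5)/8)$ for the 600-cell, and $\arccos(-(d-3)/(d-1))$ for
the cross-polytope. In the listed ranges all of these are at least $2\pi/3$.
Theorem~\ref{angles} therefore excludes any immersed example, and in
particular a regular $d$-polytope.
\end{proof}

\section{A curve of self-intersecting surfaces}\label{Curve}
In this section we prove Theorem~\ref{flex}. We first find a finite set of
copies of $P$ in which a side is shared, on average, by very many copies. A
closed surface is then selected from it by the pigeonhole principle.

The first step is easy modulo the group of motions preserving the vertical
direction, because a polygon then has two degrees of freedom and a segment
only one. This group is solvable, which allows us to return to a finite set.
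Commuting rotations about one axis were used for a related purpose by
{\sc Erd\H{o}s}, {\sc Hickerson} and {\sc Pach} \cite{EHP}, namely to repeat a
distance on the sphere. We need one fact from group theory. Solvable groups
are amenable \cite{Neumann}, and hence satisfy {\sc F{\o}lner}'s condition
\cite{Folner}:

\begin{quote}
If $K$ is a solvable group and $D\subset K$ is finite, then there is a finite
non-empty set $B\subset K$ with $|BD|\leq 2|B|$.
\end{quote}

\noindent
Let $P\subset\R^2=\R^2\times\{0\}$ have the vertices $v_1,\ldots,v_n$, with
indices modulo $n$. Its side $i$ joins $v_i$ and $v_{i+1}$. Put $z:=(0,0,1)$.
Let $\Gamma$ be the group of germs at $t=0$ of real analytic curves $g(t)$ of
orientation preserving isometries of $\R^3$ with $g(0)={\rm id}$, multiplied
pointwise. We use the subgroups
\begin{align*}
H_i&:=\{g\in\Gamma\mid g(t)\mbox{ fixes }v_i\mbox{ and }v_{i+1}
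\mbox{ for all small }t\},\\
K&:=\{g\in\Gamma\mid\mbox{the linear part of }g(t)\mbox{ fixes }z
\mbox{ for all small }t\}.
\end{align*}
The germs of translations form an abelian normal subgroup of $K$ with abelian
quotient. So $K$ is solvable.

Fix an integer $m\geq 2$ so large that
\begin{equation}\label{large}
(1+m/2)^{2n}<2^m .
\end{equation}
For $i=1,\ldots,n$ let $u_i\in\R^2$ be orthogonal to side $i$, with
$|u_i|=m^i$. The vectors
\[
w_a:=a_1u_1+\cdots+a_nu_n,\qquad a\in A:=\{1,\ldots,m\}^n,
\]
are pairwise different, since $(m-1)\sum_{j<i}m^j<m^i$. Choose $L_a\in\Gamma$,
consisting of rotations about a horizontal axis through $0$, such that
\[
L_a(t)^{-1}z=\left(tw_a,\sqrt{1-t^2|w_a|^2}\right).
\]
Thus $L_a(t)$ lifts a point $p\in\R^2$ to the height $t\,w_a\cdot p$.

\begin{lemma}\label{cosets}
1.) The cosets $KL_a$, $a\in A$, are pairwise different.\\
2.) If $a$ and $a'$ differ only in the $i$-th entry, then
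$L_a\in KL_{a'}H_i$.
\end{lemma}

\begin{proof}
1.) For $g\in KL_a$ the preimage of $z$ under the linear part of $g(t)$ is
$L_a(t)^{-1}z$. This determines $w_a$, and hence $a$.\\
2.) Put $e:=v_{i+1}-v_i$. Then $w_a\cdot e=w_{a'}\cdot e$. So $L_a(t)e$ and
$L_{a'}(t)e$ have the same length and the same vertical component. At $t=0$
both are equal to the non-zero horizontal vector $e$. Hence they differ by a
rotation about $z$, whose angle is analytic in $t$ and vanishes at $0$.
Composing it with a translation we get $\kappa\in K$ such that $\kappa L_{a'}$
and $L_a$ agree on $v_i$ and $v_{i+1}$. This means
$L_a\in\kappa L_{a'}H_i$.
\end{proof}

\bn Let $D\subset K$ be a finite set such that $L_a\in DL_{a'}H_i$ in all the
finitely many cases of the second part of the lemma, including $a=a'$. Choose
$B\subset K$ with $|BD|\leq 2|B|$ as above and put
\[
X:=\{bL_a\mid b\in B,\ a\in A\}.
\]
By the first part of the lemma, $|X|=|B|\,m^n$, and each $g=bL_a\in X$ has a
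well defined type $a$. We say that $g,g'\in X$ lie in the same $i$-class if
$gH_i=g'H_i$ and their types differ at most in the $i$-th entry.

\begin{lemma}\label{balance}
There are disjoint non-empty subsets $X_+,X_-$ of $X$ such that
$|X_+\cap C|=|X_-\cap C|$ for every $i$ and every $i$-class $C$.
\end{lemma}

\begin{proof}
Fix $i$. If the type of $g\in X$ agrees with $a'$ outside the $i$-th entry,
then $g\in BDL_{a'}H_i$. Hence the number $r$ of $i$-classes satisfies
\[
r\leq m^{n-1}|BD|\leq 2|X|/m .
\]
The $i$-classes partition $X$. By the inequality of the arithmetic and
geometric means, and because $(1+|X|/r)^r$ increases with $r$,
\[
\prod_{C\ i\mbox{\scriptsize -class}}(|C|+1)\leq\left(1+\frac{|X|}{r}\right)^r
\leq(1+m/2)^{2|X|/m}.
\]
Assign to each subset $Y\subset X$ the list of the numbers $|Y\cap C|$, for
all $i$ and all $i$-classes $C$. There are at most $(1+m/2)^{2n|X|/m}$ such
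lists, and by (\ref{large}) this is less than $2^{|X|}$. So two different
subsets $Y,Y'$ have the same list. They have the same cardinality, and
$X_+:=Y\setminus Y'$ and $X_-:=Y'\setminus Y$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}]
(The surface) By Lemma~\ref{balance} there is, for each $i$, a bijection
$\sigma_i:X_+\to X_-$ which keeps every element in its $i$-class. Take one
copy $P_g$ of $P$ for each $g\in X_+\cup X_-$. For $g\in X_+$ glue side $i$ of
$P_g$ to side $i$ of $P_{\sigma_i(g)}$ by the identity. The result is a closed
surface $\Sigma$. It is oriented by giving opposite orientations to the
copies belonging to $X_+$ and to $X_-$. Since $g$ and $\sigma_i(g)$ agree on
side $i$, the maps $g(t):P_g\to\R^3$ fit together to a map
$\psi_t:\Sigma\to\R^3$ for all small $t$.

The corner $v_i$ of a face is identified only with corners $v_i$ of other
faces. The vertices of $\Sigma$ which arise in this way correspond to the
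cycles of the permutation $\sigma_{i-1}^{-1}\sigma_i$ of $X_+$. Walking round
such a vertex one crosses only sides $i-1$ and $i$. Hence:

\begin{quote}
$(*)$ If $P_g$ and $P_{g'}$ share their corner $v_i$ in $\Sigma$, then
$g(t)v_i=g'(t)v_i$, and the types of $g$ and $g'$ agree outside the entries
$i-1$ and $i$.
\end{quote}

\noindent
Among all choices of $\sigma_1,\ldots,\sigma_n$ we take one for which $\Sigma$
has the largest number of vertices. We verify the three properties for this
$\Sigma$. They are inherited by any connected component.

\smallskip\noindent
1.) Suppose that $P_g$ and $P_{g'}$ share two non-adjacent corners $v_i,v_j$.
By $(*)$ the types are equal, so that $\kappa:=g'g^{-1}\in K$. For small $t$
the motion $\kappa(t)$ fixes the points $g(t)v_i$ and $g(t)v_j$, which do not
lie on a vertical line. As its linear part also fixes $z$, it is the
identity. Hence $g=g'$.

Next suppose that two different edges of $\Sigma$ have the same end points.
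They are the sides $i$ of $P_g$ and $P_{g'}$, for some $i$ and some
$g\neq g'$ in $X_+$. By $(*)$, applied at $v_i$ and at $v_{i+1}$, the elements
$g,g'$ lie in the same $i$-class. So we may replace $\sigma_i$ by
$\sigma_i\circ(g\ g')$. This multiplies each of $\sigma_{i-1}^{-1}\sigma_i$
and $\sigma_{i+1}^{-1}\sigma_i$ by a transposition of two elements from one
of its cycles, which splits that cycle into two. The number of vertices grows
by 2, contrary to our choice.

Finally, if $P_g$ and $P_{g'}$ share two edges, then $g^{-1}g'$ fixes three
non-collinear points, and again $g=g'$. These three observations together
prove the first property.

\smallskip\noindent
2.) Let $g\neq g'$. By analyticity $g(t)^{-1}g'(t)$ is different from the
identity for all small $t>0$, and it tends to the identity as $t\to 0$. Only
finitely many isometries of $\R^3$ map $P$ onto itself. Therefore
$g(t)P\neq g'(t)P$ for all small $t>0$.

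\smallskip\noindent
3.) For $g\in X_+$ the germ $g^{-1}\sigma_i(g)$ is a non-trivial element of
$H_i$. It is the rotation about side $i$ through an analytic angle
$\theta(t)$, which vanishes at $0$ but not identically. The dihedral angle at
the corresponding edge is $|\theta(t)|$. On a sufficiently small interval
$(0,\varepsilon)$ it is strictly increasing and lies strictly between $0$ and
$\pi$. As there are only finitely many faces and edges, one $\varepsilon$
serves for all of them.
\end{proof}

\section{Some consequences and limitations}
The obstruction of Section~\ref{Hemi} sits at a single vertex. It therefore
applies in a few more situations.

\begin{remark}
1.) Let a compact immersed surface with boundary in $\R^3$ be made of regular
$n$-gons, $n\geq 6$. By Theorem~\ref{sphere} none of its interior vertices is
exposed. Hence the surface lies in the convex hull of its boundary.\\
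2.) Theorem~\ref{angles} also holds for compact polyhedra in hyperbolic
$d$-space and in an open hemisphere of the $d$-sphere. Indeed, one finds an
exposed face in the projective model, and forms its link with the metric of
the tangent space at $p$.\\
3.) For regular pentagons the dihedral angles in Theorem~\ref{flex} run
through an interval. So the description by dodecahedra given in \cite{Alevy}
for genus 0 and 1 cannot be extended to all genera by admitting finitely
many further rigid building blocks, such as the great dodecahedron.
\end{remark}

\bn The following examples show that the hypotheses cannot be dropped.

\begin{example}
1.) An open hemisphere contains an equilateral triangle of any side length
less than $2\pi/3$, and a regular quadrangle of any side length less than
$\pi/2$. So both constants in Theorem~\ref{sphere} are best possible.\\
2.) The sides in Theorem~\ref{sphere} must be equal, and not merely long. Let
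$2\pi/3\leq\ell'<\ell<\pi$, and take a thin isosceles triangle with legs
$\ell$. It contains the isosceles triangle with the same base and legs
$\ell'$. The four legs form a simple quadrangle in an open hemisphere.\\
3.) {\sc Coxeter}'s skew polyhedron $\{6,4\,|\,3\}$, cf.\ \cite{Skew}, is a
closed embedded surface of 20 regular hexagons in $\R^4$. So
Theorem~\ref{main} needs codimension one.
\end{example}

\bn Some neighbouring questions are not decided here. In view of the second
example, our argument says nothing about surfaces which mix regular polygons
with different numbers $n\geq 6$ of sides. In Theorem~\ref{flex} the faces are
pairwise different, but different vertices or edges of $\Sigma$ may have the
same image. Finally, the only types which Theorem~\ref{angles} leaves for
immersed closed polyhedra are $\{3,q\}$, and $\{4,q\}$ and $\{5,q\}$ with $q$
odd. We do not determine which of these occur. For embedded surfaces of type
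$\{3,6\}$ this is a question of {\sc Paterson} \cite{Paterson}.

\begin{thebibliography}{99}

\bibitem{Alevy}
I.~M. Alevy, {\em Regular polygon surfaces}, arXiv:1804.05452 (2018).

\bibitem{Biedl}
T.~Biedl, T.~M. Chan, E.~D. Demaine, M.~L. Demaine, P.~Nijjar, R.~Uehara,
M.-w. Wang, {\em Tighter bounds on the genus of nonorthogonal polyhedra built
from rectangles}, Proc. 14th Canadian Conference on Computational Geometry
(2002), 105--108.

\bibitem{BZ}
Yu.~D. Burago, V.~A. Zalgaller, {\em Isometric piecewise linear immersions of
two-dimensional manifolds with polyhedral metrics into $\R^3$},
St. Petersburg Math. J. 7 (1996), 369--385.

\bibitem{Skew}
H.~S.~M. Coxeter, {\em Regular skew polyhedra in three and four dimensions,
and their topological analogues}, Proc. London Math. Soc. (2) 43 (1937),
33--62.

\bibitem{Coxeter}
H.~S.~M. Coxeter, {\em Regular Polytopes}, 3rd edition, Dover, New York, 1973.

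\bibitem{DO}
M.~Donoso, J.~O'Rourke, {\em Nonorthogonal polyhedra built from rectangles},
Proc. 14th Canadian Conference on Computational Geometry (2002).

\bibitem{EHP}
P.~Erd\H{o}s, D.~Hickerson, J.~Pach, {\em A problem of Leo Moser about
repeated distances on the sphere}, Amer. Math. Monthly 96 (1989), 569--575.

\bibitem{Folner}
E.~F{\o}lner, {\em On groups with full Banach mean value}, Math. Scand. 3
(1955), 243--254.

\bibitem{GP}
A.~Glazyrin, I.~Pak, {\em Domes over curves}, arXiv:2005.02555 (2020).

\bibitem{Gott}
J.~R. Gott III, {\em Envelope polyhedra}, arXiv:1908.05395 (2019).

\bibitem{Gruenbaum}
B.~Gr\"unbaum, {\em Can every face of a polyhedron have many sides?},
University of Washington (2008), {\tt hdl.handle.net/1773/4593}.

\bibitem{Neumann}
J.~von Neumann, {\em Zur allgemeinen Theorie des Ma{\ss}es}, Fund. Math. 13
(1929), 73--116.

\bibitem{Paterson}
M.~Paterson, posting to sci.math, 3 January 1995, archived at\\
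{\tt www.ics.uci.edu/\textasciitilde eppstein/junkyard/msp-toroid.html}.

\end{thebibliography}

\end{document}
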